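\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\step}[2]{\par\medskip\noindent(#1)\ \emph{#2}\par\medskip}

\begin{document}
\title{An elementary proof of Scott's conjecture for maximal triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Bousquet and Thomass\'e proved that maximal triangle-free graphs with no induced
subdivision of a given graph have bounded chromatic number. We give a short proof,
with a smaller bound, which quotes only the Sauer--Shelah lemma and the minimax theorem.
\end{abstract}

All graphs are finite and simple. For a graph $F$, let Forb$^*$($F$) consist of the graphs
in which no induced subgraph is a subdivision of $F$. Call a class of graphs
{\it $\chi$-bounded} when the chromatic number $\chi$ of its members is at most some
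function of their clique number. After settling the case where $F$ is a tree,
Scott \cite{Scott} proposed the following.

\begin{conjecture}\label{conj}
The class Forb$^*$($F$) is $\chi$-bounded, whatever the graph $F$.
\end{conjecture}

Pawlik et al.\ \cite{Pawlik} showed that this fails, already for triangle-free graphs.
It does hold for {\it maximal} triangle-free graphs, where adding any edge creates a
triangle: Bousquet and Thomass\'e \cite{BoTh} bounded their chromatic number by
${\mathrm e}^{O(l^4)}$ when $F$ has $l$ vertices. Their proof rests on the transversal
theorem of Ding, Seymour and Winkler \cite{DSW}, which itself uses $\varepsilon$-nets
\cite{HW}, on the existence of stable sets of order $\sqrt{n\log n}$ in triangle-free
graphs \cite{AKS}, and on the quadratic bound for topological cliques \cite{BollT}.
The proof below needs none of these results.

Several of its ideas come from earlier work. Observation (1) and the configuration (4)
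are those of \cite{BoTh}, and reaching this configuration through VC-dimension and
linear duality follows the strategy of \cite{DSW}. Statements like (3), on dense
triangle-free graphs of bounded VC-dimension, are due to {\L}uczak and Thomass\'e
\cite{LT}; see also \cite{LSSX}. We prove (3) directly, by a majority argument in the
spirit of the halving algorithm of on-line learning \cite{Lit}. The count in (5) is that
of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Since
$l^{20l^2}\leq {\mathrm e}^{20l^3}$, the following statement contains the theorem of
\cite{BoTh}.

\begin{theorem}\label{main}
If $F$ has $l\geq 2$ vertices and $G$ is a maximal triangle-free graph in
Forb$^*$($F$), then $\chi(G)\leq l^{20l^2}$.
\end{theorem}

\begin{proof}
Set $d=l^{5l}$ and $k=d^4$, and suppose for a contradiction that
$\chi(G)>k^l=l^{20l^2}$. Let $V$ be the vertex set of $G$. The open neighborhood $N(y)$
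of each vertex $y$ is a stable set. The \emph{trace} of $y$ on a set $X\subseteq V$ is
$N(y)\cap X$. For $X,Y\subseteq V$, let $H(X,Y)$ be the graph on $X$ whose edges are the
two-element traces on $X$ of vertices of $Y$.

\step{1}{If $X$ and $Y$ are stable, then no subgraph of $H(X,Y)$ is a subdivision of $K_l$.}

Otherwise some subgraph $F'$ of $H(X,Y)$ is a subdivision of $F$. For each edge $e$ of
$F'$, take a vertex of $Y$ with trace $e$. These vertices are distinct, and they lie
outside $X$ because $X$ is stable. Together with the vertices of $F'$, they induce in $G$
the graph $F'$ with each edge subdivided once. This is an induced subdivision of $F$.

\step{2}{There are at most $k^l$ different traces on any set of at most $k$ vertices.}

The Sauer--Shelah lemma \cite{Sauer,Shelah} says that if a family of subsets of an
$n$-element set has more than $\sum_{i=0}^{l}\binom{n}{i}$ members, then there is a set
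$Z$ of size $l+1$ each of whose subsets is the intersection of $Z$ with a member.
As $\sum_{i=0}^{l}\binom{k}{i}\leq k^l$, a failure of (2) gives a set $Z$ of $l+1$
vertices all of whose subsets are traces on $Z$. In particular $Z$ is a trace, so it is
stable. Fix $z\in Z$. For each pair $e\subseteq Z\setminus\{z\}$, some vertex has trace
$e\cup\{z\}$ on $Z$, and this vertex lies in $N(z)$. Thus $H(Z\setminus\{z\},N(z))$ is
a $K_l$, contrary to (1).

\step{3}{For every probability measure $\mu$ on $V$, some vertex $x$ has
$\mu(N(x))\leq d^{-3}$.}

We choose vertices $x_1,\dots,x_k$ one at a time. At each stage, partition $V$ into
\emph{cells} according to the trace on the vertices already chosen; by (2) there are at
most $k^l$ cells. The vertices $x$ with $\mu(N(x)\cap C)>\mu(C)/2$, for a given cell $C$,
pairwise have a common neighbor, so they form a stable set. Since $\chi(G)>k^l$, these
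stable sets do not cover $V$. Hence we can choose the next vertex $x_i$ so that
$\mu(N(x_i)\cap C)\leq\mu(C)/2$ for every current cell $C$.

The cell of a vertex $y$ only shrinks during this process, and it loses at least half of
its measure whenever $x_i$ is adjacent to $y$. So if $m(y)$ counts the indices $i$ with
$x_i\in N(y)$, the final cell of $y$ has measure at most $2^{-m(y)}$. As $m$ is constant
on each final cell, each of them contributes at most $1$ to $\sum_y\mu(y)2^{m(y)}$.
By concavity of the logarithm,
\[
\sum_{i=1}^{k}\mu(N(x_i))=\sum_{y\in V}\mu(y)\,m(y)
\leq\log_2\sum_{y\in V}\mu(y)\,2^{m(y)}\leq\log_2 k^l\leq 20l^3\leq d .
\]
One of the $k=d^4$ terms on the left is therefore at most $d^{-3}$.

\step{4}{There is a stable set $X$ of size $d$ such that each pair $e\subseteq X$ is the
trace on $X$ of some vertex $y_e$.}

The minimax theorem \cite{vN} states that
$\max_\mu\min_x (A\mu)_x=\min_\nu\max_y(\nu^{T}A)_y$ for every real matrix $A$, where
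$\mu$ and $\nu$ range over probability vectors. Applied to the adjacency matrix of $G$,
it turns (3) into a probability measure $\nu$ with $\nu(N(y))\leq d^{-3}$ for
\emph{all} $y\in V$.

By maximality, any two non-adjacent vertices $u,v$ have a common neighbor, and we fix one,
$c(u,v)=c(v,u)$. In particular no vertex is isolated, so we may allow $u=v$. Draw
$v_1,\dots,v_d$ independently according to $\nu$. For $i<j$ and $h\notin\{i,j\}$, consider
the events
\[
v_j\in N(v_i),\qquad\qquad
v_j\notin N(v_i)\ \text{ and }\ v_h\in N(c(v_i,v_j)).
\]
Conditioning on $v_i$ for the first, and on $v_i,v_j$ for the second, shows that each has
probability at most $d^{-3}$. There are $\binom d2(d-1)<d^3$ events, so some outcome avoids
them all. In this outcome the $v_i$ are distinct, because $c(v_i,v_j)$ is adjacent to $v_i$
and not to $v_h$ whenever $i,j,h$ are distinct. Take $X=\{v_1,\dots,v_d\}$ and
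$y_{\{v_i,v_j\}}=c(v_i,v_j)$.

\step{5}{Every vertex $z$ is adjacent to at most $d^2/l^4$ of the vertices $y_e$.}

Otherwise the graph $H=H(X,N(z))$ has average degree at least $d/l^4$. Pick
$a_1,\dots,a_l\in X$ uniformly and independently. By convexity, the expected number of
their common neighbors in $H$ is
\[
\sum_{x\in X}\Big(\frac{\deg_H(x)}{d}\Big)^{l}\geq d\,l^{-4l}=l^l\geq 2\binom l2 .
\]
The outcomes with a repeated vertex have total probability at most $\binom l2/d$, so they
contribute at most $\binom l2$ to this expectation. Hence some $l$ distinct vertices have
at least $\binom l2$ common neighbors in $H$. Joining each pair of them through a different
common neighbor gives a subdivision of $K_l$ in $H$, contrary to (1).

\medskip
To conclude, note that by (5) fewer than $d^4/l^4$ edges $y_ey_f$ of $G$ join two of the
vertices given by (4). For each such edge the pairs $e$ and $f$ are disjoint, since a common
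element would complete a triangle. A uniformly random $l$-element subset $S$ of $X$ thus
contains $e\cup f$ with probability at most $(l/d)^4$. Consequently some $S$ contains none
of these sets $e\cup f$. Then $Y=\{y_e : e\subseteq S\}$ is stable and $H(S,Y)$ is a $K_l$,
which contradicts (1).
\end{proof}

The bound becomes polynomial if one is willing to quote two stronger results. First, for
some absolute integer $b\geq 1$, average degree $bl^2$ forces a subdivision of $K_l$
\cite{BollT}, so (5) holds already for $d=bl^6$. Second, the proof of (2) shows that the
neighborhoods of $G$ have VC-dimension at most $l$. If all of them have $\mu$-measure at
least $d^{-3}$, then by the $\varepsilon$-net theorem \cite{HW} some set of
$O(ld^3\log(ld))$ vertices meets them all, and the neighborhoods of these vertices are
stable sets covering $G$. So (3) holds as soon as $\chi(G)$ exceeds this number. The rest
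of the argument is unchanged, and gives $\chi(G)=O(l^{19}\log l)$ in Theorem~\ref{main}.

\end{document}
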